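\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[NLS with a spatially growing nonlinearity]{Well-posedness and non-uniqueness for the NLS equation with a spatially growing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, without symmetry assumptions, the Cauchy problem for
\[
iu_t+\Delta u+\mu|x|^{b}|u|^\alpha u=0,\qquad x\in\R^N,
\]
with $N\ge2$, $\mu=\pm1$, $\alpha\in2\mathbb N$ and $b>0$. We show that uniqueness fails in the energy space for every $b>0$: each datum in a dense set of smooth functions has uncountably many solutions, all continuous in time and conserving mass and energy. If one also requires $|x|^mu\in L^2$, with $0<m\le1$, the problem is unconditionally well-posed for $b<m(4-(N-2)\alpha)/2$, and uniqueness fails above this value.
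\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}
The subject of this paper is the Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS$_b$}
iu_t+\Delta u+\mu|x|^b|u|^\alpha u=0
\end{equation}
for a function $u:[0,T]\times\R^N\to\mathbb C$. We assume throughout that
\[
N\ge2,\qquad \mu=\pm1,\qquad \alpha\in\{2,4,6,\dots\},\qquad b>0.
\]
Its formally conserved quantities are the mass $\int|u|^2$ and the energy
\[
\frac12\int|\nabla u|^2-\frac{\mu}{\alpha+2}\int|x|^b|u|^{\alpha+2}.
\]
Nonlinearities whose strength increases away from the origin are used in optics and in the theory of Bose--Einstein condensates, where they can confine a wave even when they are defocusing \cite{BKTM}.

The existing local theory for \eqref{NLS} in the energy space is radial. It compensates the growth of the coefficient by the decay of radial $H^1$ functions \cite{Strauss}. In this way Chen and Guo \cite{CG} (see also \cite{Chen}) obtained local well-posedness of the focusing equation in $H^1_{\rm rad}$ for $\frac{2b}{N-1}<\alpha<\frac4{N-2}+\frac{2b}{N-1}$. Dinh, Majdoub and Saanouni \cite{DMS} extended this up to the radial energy-critical power $\frac{4+2b}{N-2}$, and proved scattering and blow-up results. Blow-up and standing waves are further studied in \cite{Zhu,MS}, again for radial functions. As far as we know, it has remained open whether the symmetry can be dispensed with. This is so even for the defocusing cubic equation with small $b$, whose energy controls the natural norm.

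We answer this question in the negative. For every $b>0$ and both signs of $\mu$, the initial datum does not determine the solution in the energy space. By contrast, for $b=0$ and $(N-2)\alpha<4$ uniqueness holds in all of $C([0,T];H^1)$, see Kato \cite{Kato}. The non-uniqueness results of Christ \cite{Christ} and Peng \cite{Peng} for the periodic cubic equation concern very rough solutions. The ones constructed here are continuous functions of $(t,x)$ with smooth initial data. We also determine how much decay of the solution restores well-posedness.

The difference between our solutions comes in from spatial infinity. We place wave packets, called \emph{amplifiers}, at points $x_k\to\infty$. Since $|x_k|^b$ is large, a packet of small energy can multiply a perturbation by any prescribed power of $|x_k|$ in a very short time, after which it spreads out. A much weaker and faster packet, called a \emph{probe}, then crosses the amplifiers at $x_k$ and $x_{k-1}$. It carries the perturbation from the first to the second, with a loss that the amplification makes up for. The whole chain is traversed in finite time, by a perturbation that vanishes at $t=0$.

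Several ideas come from elsewhere. Instability was turned into non-uniqueness for forced fluid equations by Vishik \cite{Vishik} and by Albritton, Bru\'e and Colombo \cite{ABC}. Coiculescu and Palasek \cite{CP} obtained non-uniqueness from a cascade through lacunary scales. Our amplifier is a resonant square of frequencies, as in \cite{CKSTT}, which we treat by multiphase geometric optics in the spirit of \cite{CDS}. The removal of an error that vanishes to high order at a singular time is as in Bourgain and Wang \cite{BW}.

\subsection{Statement of the results}
For $0\le m\le1$, let
\[
X^m=\Big\{f:\ \|f\|_{H^1}+\||x|^mf\|_{L^2}+\big\||x|^{\frac b{\alpha+2}}f\big\|_{L^{\alpha+2}}<\infty\Big\}.
\]
Thus $X^0$ is the energy space, and $X^1$ consists of its elements with finite variance. Solutions are understood in the sense of distributions. Let $s_c=\frac N2-\frac2\alpha\ge0$ be the critical index of the equation with constant coefficient, and set
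\[
b_*=m\alpha(1-s_c)=\frac m2\big(4-(N-2)\alpha\big).
\]
Below $b_*$, Strichartz estimates give a complete local theory.

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $0<m\le1$ and $0<b<b_*$. For every $u_0\in X^m$ there are $T=T(\|u_0\|_{X^m})>0$ and a solution $u\in C([0,T];X^m)$ of \eqref{NLS} with $u(0)=u_0$. It is unique in $L^\infty((0,T);X^m)$, conserves mass and energy, and is a locally Lipschitz function of $u_0$. If $\mu=-1$, it is global.
\end{theorem}

Our main result covers the opposite range.

\begin{theorem}[Non-uniqueness]\label{thm:ill}
Let $0\le m\le1$ and $b>\max\{0,b_*\}$. There is a dense subset of $X^m$, consisting of $C^\infty$ functions, with the following property. For each $u_0$ in it, there are $T>0$ and uncountably many solutions $u\in C([0,T];X^m)$ of \eqref{NLS} with $u(0)=u_0$, such that
\begin{itemize}
\item[(a)] no two of them agree on any interval $[0,T']$ with $T'>0$;
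\item[(b)] each of them conserves mass and energy;
\item[(c)] each of them satisfies $\||x|^b|u(t)|^\alpha\|_{L^\infty}\lesssim t^{-1}\log(2/t)$.
\end{itemize}
In particular, uniqueness fails in the energy space for every $b>0$.
\end{theorem}

For example, the focusing cubic equation in $\R^3$ is well-posed in $H^1_{\rm rad}$ for $0<b<2$. Without symmetry it is ill-posed in the energy space for all $b>0$. In the space of finite variance it is well-posed for $b<1$ and ill-posed for $b>1$.

\begin{re}
By Gronwall's inequality in $L^2$, solutions for which $\||x|^b|u(t)|^\alpha\|_{L^\infty}$ is integrable in time are unique. The bound in (c) misses this class only by logarithmic factors.
\end{re}

\begin{re}
The endpoint $b=b_*>0$ is left open. We take $\alpha$ even because the construction uses expansions to all orders of functions that have zeros. We take $N\ge2$ because a resonant square needs two dimensions.
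\end{re}

Section \ref{sec:pre} collects the tools. Section \ref{sec:wp} contains the proof of Theorem \ref{thm:wp} and a stability lemma. Theorem \ref{thm:ill} is proved in Section \ref{sec:ill}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $\jx=(1+|x|^2)^{1/2}$, $\T=\R/2\pi\mathbb Z$ and $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ if $N=2$. We also set
\[
g(x)=-\mu|x|^b,\qquad F(z)=|z|^\alpha z,\qquad \mathcal R(u)=iu_t+\Delta u-gF(u).
\]
The function $F$ is a polynomial in $z,\bar z$, and $F'(z)$ denotes its real-linear differential.

\subsection{Linear estimates}
A pair $(q,r)$ is admissible if $2\le r<2^*$ and $\frac2q=\frac N2-\frac Nr$. If $iu_t+\Delta u=f$ on $[0,T]$ and $(q,r)$, $(\tilde q,\tilde r)$ are admissible, the Strichartz estimates \cite{Caz} state that
\begin{equation}\label{str}
\|u\|_{L^q_tL^r_x}\lesssim\|u(0)\|_{L^2}+\|f\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
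\end{equation}
For $m\le1$ the commutator $[\Delta,\jx^m]$ maps $H^1$ to $L^2$. Hence also
\begin{equation}\label{strw}
\|\jx^mu\|_{L^q_tL^r_x}\lesssim\|\jx^mu(0)\|_{L^2}+\|\jx^mf\|_{L^{\tilde q'}_tL^{\tilde r'}_x}+T\|u\|_{L^\infty_tH^1_x}.
\end{equation}

Fix a number $\rho$ with
\begin{equation}\label{rho}
\frac N2+\frac b\alpha<\rho<\frac N2+b,
\end{equation}
and let $\Sigma^\rho=\{f\in H^\rho:\jx^\rho f\in L^2\}$. This space is the domain of $(-\Delta+|x|^2)^{\rho/2}$ (see \cite{YZ}), so these spaces form an interpolation scale. For an integer $n$, the norm of $\Sigma^n$ is equivalent to $\sum_{i+j\le n}\|\jx^i\nabla^jf\|_{L^2}$. By interpolation, $e^{it\Delta}$ is a strongly continuous group on $\Sigma^\rho$, and
\begin{equation}\label{mult}
\|Vf\|_{\Sigma^\rho}\lesssim\|f\|_{\Sigma^\rho}\qquad\text{if }|\nabla^jV|\le\jx^j\text{ for }0\le j\le\lceil\rho\rceil .
\end{equation}

\subsection{Nonlinear estimates}

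\begin{lem}\label{lem:holder}
Let $0<b<b_*$. There are $r\in(2,2^*)$ and $r_1\in[2,2^*)$ such that
\begin{align}
\|\jx^bf_1\cdots f_\alpha w\|_{L^{r'}}&\lesssim\|w\|_{L^r}\prod_j\big(\|f_j\|_{H^1}+\|\jx^mf_j\|_{L^2}\big),\label{h1}\\
\big\||x|^{b-1}f_0f_1\cdots f_\alpha\big\|_{L^{r_1'}(|x|\le1)}&\lesssim\prod_j\|f_j\|_{H^1}.\label{h2}
\end{align}
\end{lem}

\begin{proof}
Put $\vartheta=b/(m\alpha)<1-s_c$. For $2\le\tilde p<2^*$ and $\frac1p=\frac\vartheta2+\frac{1-\vartheta}{\tilde p}$, H\"older's inequality gives
\[
\|\jx^{b/\alpha}f\|_{L^p}\le\|\jx^mf\|_{L^2}^\vartheta\|f\|_{L^{\tilde p}}^{1-\vartheta}.
\]
As $\tilde p\to2^*$ we have $\frac1p\to\frac12-\frac{1-\vartheta}N<\frac2{N\alpha}$. So we may assume $\frac\alpha p<\frac2N$, and \eqref{h1} holds with $1-\frac2r=\frac\alpha p$.

Since $b_*>0$, either $N=2$ or $(N,\alpha)=(3,2)$. On the unit ball $|x|^{b-1}$ lies in $L^{p_1}$ for some $p_1>N$. Sobolev's embedding gives \eqref{h2}, with $r_1=2$ in the first case and with $r_1$ close to $6$ in the second.
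\end{proof}

\begin{lem}\label{lem:prod}
We have $\|\jx^{b/\alpha}f\|_{L^\infty}\lesssim\|f\|_{\Sigma^\rho}$, and so $\Sigma^\rho\subset X^1$. Suppose that $\nu\ge1$ and
\begin{equation}\label{symb}
|\nabla^j\tilde u|\le\nu^{1/\alpha}\jx^{j-b/\alpha},\qquad0\le j\le\lceil\rho\rceil.
\end{equation}
Then, for $w_1,w_2$ in the unit ball of $\Sigma^\rho$,
\[
\|gF(\tilde u+w_1)-gF(\tilde u+w_2)\|_{\Sigma^\rho}\lesssim\nu\|w_1-w_2\|_{\Sigma^\rho}.
\]
\end{lem}

\begin{proof}
Let $(\chi_j)_{j\ge0}$ be a smooth partition of unity with $\jx\sim2^j$ on the support of $\chi_j$. Let $\tilde\chi_j$ be a similar cutoff equal to $1$ on that support. By the Gagliardo--Nirenberg inequality,
\[
\|\tilde\chi_jf\|_{L^\infty}\lesssim\|\tilde\chi_jf\|_{L^2}^{1-\frac N{2\rho}}\|\tilde\chi_jf\|_{H^\rho}^{\frac N{2\rho}}\lesssim2^{-j(\rho-N/2)}\|f\|_{\Sigma^\rho}.
\]
This proves the first claim. The fractional Leibniz rule \cite{KP} gives $\|f_1f_2\|_{\Sigma^\rho}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{\Sigma^\rho}+\|f_2\|_{L^\infty}\|f_1\|_{\Sigma^\rho}$. Together with \eqref{mult} and the lower bound in \eqref{rho}, it yields
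\begin{equation}\label{alg}
\|\jx^{b/\alpha}f_1f_2\|_{\Sigma^\rho}\lesssim\sum_j2^{jb/\alpha}\|(\tilde\chi_jf_1)(\tilde\chi_jf_2)\|_{\Sigma^\rho}\lesssim\|f_1\|_{\Sigma^\rho}\|f_2\|_{\Sigma^\rho}.
\end{equation}
The function $g\jx^{-b}$ is a multiplier of $\Sigma^\rho$. Indeed, its part near the origin lies in the algebra $\Sigma^\rho$ by the upper bound in \eqref{rho}, and \eqref{mult} applies to the rest.

Up to complex conjugations, the difference to be estimated is a sum of products of $g\jx^{-b}(w_1-w_2)$ with $\alpha$ factors taken from $\jx^{b/\alpha}\tilde u$, $\jx^{b/\alpha}w_1$ and $\jx^{b/\alpha}w_2$. We apply \eqref{mult} to factors of the first kind and \eqref{alg} to the others.
\end{proof}

\subsection{Asymptotic calculus}\label{sec:calc}
We shall produce expansions to all orders by the contraction principle. For this we use the ultranorms of the theory of Colombeau algebras \cite{DHPV}.

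Fix a sequence $R_k\to\infty$. Let $f=(f_k)$ be a sequence of smooth functions, each on a domain with a finite family of constant vector fields. Let $\|f_k\|_j$ be the supremum of the derivatives of $f_k$ of order at most $j$ along these fields, and put
\[
[f]=\sup_j\ \limsup_{k\to\infty}\|f_k\|_j^{1/\log R_k}.
\]
Thus $[f]\le e^{a}$ means that $\|f_k\|_j\le R_k^{a+o(1)}$ for every $j$. We have $[f+f']\le\max\{[f],[f']\}$ and $[ff']\le[f][f']$. Differentiation along the given fields, and multiplication by constants or by powers of $\log R_k$, do not increase $[f]$. We call $f$ \emph{negligible} if $[f]=0$.

\begin{lem}\label{lem:complete}
The sequences with $[f]<\infty$, taken modulo negligible ones, form a complete metric space. The same holds if each $f_k$ is required to lie in a given linear subspace.
\end{lem}

\begin{proof}
It suffices to find a limit when $[f^{(j+1)}-f^{(j)}]<e^{-j}$. Choose increasing $k_j$ such that $\|f_k^{(j+1)}-f_k^{(j)}\|_j\le R_k^{-j}$ for $k\ge k_j$, and set $f_k=f_k^{(j)}$ for $k_j\le k<k_{j+1}$. Then $\|f_k-f_k^{(j)}\|_j\le2R_k^{-j}$ for large $k$. Comparing $f^{(i)}$ with $f^{(j)}$ for arbitrarily large $j$, we get $[f-f^{(i)}]\le e^{-i}$.
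\end{proof}

We write $f=\cO(X)$ if $[f/X]\le1$. \emph{If $f$ depends on a parameter $E$ that ranges over a ball $[E]\le1$, this notation includes the Lipschitz bound}
\begin{equation}\label{lip}
\big[(f(E)-f(E'))/X\big]\le[E-E'].
\end{equation}
Such bounds can be added, multiplied and composed. They also pass to fixed points. Indeed, suppose that $f=\mathcal T(f,E)$, where
\[
[\mathcal T(f,E)-\mathcal T(f',E')]\le\max\{\vartheta[f-f'],[E-E']\},\qquad\vartheta<1.
\]
Then $[f(E)-f(E')]\le[E-E']$.

\section{Well-posedness}\label{sec:wp}

\subsection{Well-posedness in weighted spaces}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $(q,r)$ and $(q_1,r_1)$ be the admissible pairs given by Lemma \ref{lem:holder}. By \eqref{h1}, the first two terms of the norm of $X^m$ control the third. Let $\|u\|_S$ be the sum of the norms of $\jx^mu$ and $\nabla u$ in $C_tL^2_x\cap L^q_tL^r_x$ on $[0,T]$, and let
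\[
\Phi(u)=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}gF(u(t'))\,dt'.
\]
We estimate the term containing $\nabla g$ by \eqref{h2} on the unit ball, and all the other terms by \eqref{h1}. For $T\le1$, \eqref{str} and \eqref{strw} then give $\|\Phi(0)\|_S\lesssim\|u_0\|_{X^m}$ and
\[
\|\Phi(u)-\Phi(v)\|_S\lesssim\big(T^{1-2/q}+T^{1/q_1'}\big)\big(\|u\|_S+\|v\|_S\big)^\alpha\|u-v\|_S.
\]
Since $q>2$, the contraction principle gives existence and Lipschitz dependence.

Two solutions in $L^\infty_tX^m$ with the same datum lie in $L^q_tL^r_x$ and satisfy Duhamel's formula. By \eqref{str} and \eqref{h1}, $\|u-v\|_{L^q_tL^r_x}\lesssim T^{1-2/q}\|u-v\|_{L^q_tL^r_x}$. They therefore agree on a short interval, and by iteration on all of $[0,T]$.

The same estimates hold uniformly for the coefficients $\min\{|x|^b,n\}$. By dominated convergence, the corresponding solutions converge to $u$ in $S$. They conserve mass and energy \cite[Chapter 3]{Caz}, and they satisfy $\frac d{dt}\|\jx^mu\|_{L^2}\le2\|\nabla u\|_{L^2}$. These properties pass to the limit. If $\mu=-1$, they bound $\|u(t)\|_{X^m}$ on bounded intervals, so $u$ is global.
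\end{proof}

\subsection{Solutions near an approximate solution}
The next lemma holds for all $b>0$. The function $\nu$ in it need not be integrable at $t=0$.

\begin{lem}[Stability]\label{lem:stab}
For all $n,C_0>0$ there is $n'$ with the following property. Let $\tilde u$ be continuous on $[0,T_0]\times\R^N$, where $T_0\le1$. Suppose that for $t>0$ it satisfies \eqref{symb} with a continuous function $\nu=\nu(t)\ge1$, and that
\[
\int_t^{T_0}\nu\le C_0\log\frac1t+O(1),\qquad\|\mathcal R(\tilde u)(t)\|_{\Sigma^\rho}\lesssim t^{n'}.
\]
Then there are $T>0$ and $w\in C([0,T];\Sigma^\rho)$ such that $\|w(t)\|_{\Sigma^\rho}\le t^n$ and $\tilde u+w$ solves \eqref{NLS}.
\end{lem}

\begin{proof}
We look for a fixed point of
\[
\Phi(w)=-i\int_0^te^{i(t-t')\Delta}\big(gF(\tilde u+w)-gF(\tilde u)-\mathcal R(\tilde u)\big)\,dt'.
\]
By Lemma \ref{lem:prod}, $\|\Phi(w_1)-\Phi(w_2)\|_{\Sigma^\rho}\le C_1\int_0^t\nu\|w_1-w_2\|_{\Sigma^\rho}$ on the unit ball. The function
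\[
\phi(t)=t^n\exp\Big(-2C_1\int_t^{T_0}\nu\Big)
\]
satisfies $C_1\int_0^t\nu\phi\le\phi(t)/2$ and $t^{n+2C_0C_1}\lesssim\phi(t)\le t^n$. For $n'\ge n+2C_0C_1$ we get $\|\Phi(0)(t)\|_{\Sigma^\rho}\lesssim t\phi(t)$. Hence, for small $T$, the map $\Phi$ is a contraction of the unit ball of the norm $\sup_{0<t\le T}\|w(t)\|_{\Sigma^\rho}/\phi(t)$.
\end{proof}

\section{Ill-posedness}\label{sec:ill}

We construct approximate solutions that have a common initial datum and errors vanishing to high order at $t=0$. Along a sequence of times tending to $0$, they differ by at least a fixed power of $t$. Lemma \ref{lem:stab} then turns them into distinct solutions.

\subsection{Parameters and frames}
Since $b>\max\{0,b_*\}$, we can fix $\gamma\in(0,1)$, close to $m$, such that $\max\{\gamma,m\}-\gamma s_c<b/\alpha$. Given $\eta\in(0,1]$ and $K\ge1$, set $\eps=\frac{\gamma\eta}{100(1+\eta)}$ and
\begin{gather*}
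R_k=\exp\big((1+\eta)^k\big),\qquad\ell_k=R_k^{-\gamma},\qquad h_k=R_k^{-\eps},\\
\tau_k=h_k^3\ell_k^2,\qquad t_k=\ell_k\ell_{k-1},\qquad\Lambda_k=K\log R_k.
\end{gather*}
Then
\begin{equation}\label{ratios}
\frac{\ell_k}{\ell_{k-1}}=h_k^{100},\qquad\frac{\tau_k}{t_k}=h_k^{103},\qquad\frac{t_k}{\tau_{k-1}}=h_k^{100}h_{k-1}^{-3},\qquad h_k\le h_{k-1}\le h_k^{1/2}.
\end{equation}
In particular $t_{k+1}\ll\tau_k\ll t_k$.

In this section, $C$ denotes constants that depend only on $N,\alpha,b,\gamma$. We fix $\eta$ so small that
\begin{equation}\label{eta}
(1+\eta)(\gamma+8\eps)<1,\qquad\max\{\gamma,m\}-\gamma s_c+8\eps<\frac b\alpha,\qquad h_k^{-C}\le R_k,
\end{equation}
the last for each of the finitely many $C$ that occur below. The number $K$ is chosen afterwards. Inequalities between the parameters are meant for large $k$. We use the notation of Section \ref{sec:calc} with this sequence $R_k$, so that $\Lambda_k=\cO(1)$ and $[h_k]<1$. \emph{Until Section \ref{sec:glue}, all equations are understood modulo negligible terms.}

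Let $e^k=e_1$ for odd $k$ and $e^k=e_2$ for even $k$. Define
\[
x_0=0,\qquad x_k=x_{k-1}-R_ke^k,\qquad z_k(t)=x_k+(t/t_k-1)R_ke^k.
\]
Thus $|x_k|\sim R_k$, $z_k(t_k)=x_k$ and $z_k(2t_k)=x_{k-1}$. The $k$th amplifier and the $k$th probe will be supported, respectively, in the closed balls
\[
B_k(t)=B\big(x_k,\ell_k(1+t/\tau_k)\big),\qquad B_k'(t)=B\big(z_k(t),\ell_{k-1}(1+t/\tau_{k-1})\big).
\]

\begin{lem}\label{lem:geo}
For $0\le t\le1$ and large $k$, the balls $B_k(t)$ and $B'_k(t)$ lie in $\{R_{k-1}/2\le|x|\le R_k^4\}$. These balls are pairwise disjoint, except that $B_k'$ may meet $B_k$ and $B_{k-1}$.
\end{lem}

\begin{proof}
By \eqref{eta}, the radii of $B_k$ and $B_k'$ are at most $2R_k^{\gamma+3\eps}=o(R_{k-1})$. Also $|z_k(t)|\lesssim R_k^3$ and $|x_k-x_{k-1}|=R_k$. Let $L_k$ be the line through $x_k$ and $x_{k-1}$. The first two coordinates of $x_j$ decrease alternately by $R_j$, so
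\[
\operatorname{dist}(x_j,L_k)\ge R_{\max\{j,k\}-1}\qquad\text{for }j\notin\{k-1,k\}.
\]
With $j=0$ this gives the lower bound on $|x|$. It also settles all pairs except $B_j',B_k'$ with $j-k$ odd and positive.

If $j\ge k+3$, then $(z_k(t)-z_j(t))\cdot e^k\ge R_{j-1}-R_k$. If $j=k+1$, the two lines cross at $x_k$ at a right angle. In this case $|z_k(t)-x_k|\ge R_k/2$ for $t\le t_k/2$, and $|z_{k+1}(t)-x_k|\ge R_{k+1}$ for $t\ge t_k/2$.
\end{proof}

Given $j$ and an affine path $z(t)$, the \emph{frame} $(j,z)$ is the change of variables
\begin{equation}\label{frame}
\begin{gathered}
s=\frac t{t+\tau_j},\qquad y=\frac{(1-s)(x-z(t))}{\ell_j},\qquad\mathcal A_j=\Big(\frac{\Lambda_j}{\tau_j|x_j|^b}\Big)^{1/\alpha},\\
u=\mathcal A_j(1-s)^{N/2}\exp\Big(i\frac{|x-z(t)|^2}{4(t+\tau_j)}+i\frac{\dot z\cdot x}2-i\frac{|\dot z|^2t}4\Big)v(s,y).
\end{gathered}
\end{equation}
It combines a Galilean and a pseudo-conformal transformation, and it turns \eqref{NLS} into
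\begin{equation}\label{lens}
iv_s+h_j^3\Delta v=GF(v),\qquad G=\Lambda_j(1-s)^{\frac{N\alpha}2-2}\frac{g(x)}{|x_j|^b}.
\end{equation}
The exponent $\frac{N\alpha}2-2$ is a nonnegative integer. We look for $v(s,y)=V(s,y,\theta(s,y))$, where the \emph{profile} $V$ depends on $\theta\in\T^2$ and
\begin{equation}\label{theta}
\theta_i(s,y)=h_j^{-2}y_i+h_j^{-1}(1-s)-\frac\pi2,\qquad i=1,2.
\end{equation}
It suffices that
\begin{equation}\label{prof}
iV_s+\cH V=GF(V),\qquad\cH=-h_j^{-1}\Omega+\mathcal D,\qquad\mathcal D=2h_j\nabla_y\cdot\nabla_\theta+h_j^3\Delta_y.
\end{equation}
Here $\nabla_\theta=(\partial_{\theta_1},\partial_{\theta_2},0,\dots,0)$, and $\Omega$ multiplies $e^{in\cdot\theta}$ by the integer $n_1(n_1-1)+n_2(n_2-1)\ge0$. We denote by $\Pi$ the projection onto $\ker\Omega$, that is, onto the modes $n\in\{0,1\}^2$.

Unless stated otherwise, profiles are supported in $|y|\le1$, we take $0\le t\le1$, and the vector fields defining $[\,\cdot\,]$ are $\partial_y$, $\partial_\theta$ and $R_k^{-10}\partial_s$. The frame of the $k$th amplifier is $(k,x_k)$. There $|x-x_k|\lesssim h_kR_k$, so that
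\begin{equation}\label{G0}
G=G_0+\cO(h_k),\qquad G_0(s)=-\mu\Lambda_k(1-s)^{\frac{N\alpha}2-2}.
\end{equation}
The frame of the $k$th probe is $(k-1,z_k)$. There $G=\cO(R_k^{4b})$ by Lemma \ref{lem:geo}. We write the profile of the probe as $\delta_kM$, where the numbers $\delta_k$ will satisfy
\begin{equation}\label{delta}
0<\delta_k\le R_k^{-4b-4}.
\end{equation}

\begin{lem}[Free stages]\label{lem:free}
In each case below, let a datum of size $\cO(1)$ be given at some time of the interval in question.
\begin{itemize}
\item[(a)] In the frame of the probe, the equation $iM_s+\cH M=\delta_k^\alpha GF(M)$ has a solution $M=\cO(1)$ for $0\le t\le1$.
\item[(b)] In the frame of the amplifier, \eqref{prof} has a solution for $0\le s\le h_k^{90}$, which differs from its datum by $\cO(h_k)$.
\item[(c)] The same holds for \eqref{lens} on $1-s\le h_k^{90}$, when the fields $\partial_y$ are replaced by $h_k^5\partial_y$.
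\end{itemize}
\end{lem}

\begin{proof}
In (a), Duhamel's formula for the group $e^{-is\Omega/h_{k-1}}$ is a contraction, since $\mathcal D$ and $\delta_k^\alpha GF$ have Lipschitz constant $\cO(h_{k-1})$. In (b) and (c), the operators $\cH$, $h_k^3\Delta$ and $GF$ have Lipschitz constant $\cO(h_k^{-7})$. We integrate them over an interval of length at most $h_k^{90}$, which again gives a contraction.
\end{proof}

\subsection{Amplification}
We work in the frame $(k,x_k)$ and omit the index $k$. The time interval is $[s_0,s_1]$, where $s_0\le h^{90}$ and $1-s_1\le h^{90}$. Fix $a\in C^\infty(\R^N)$ supported in the unit ball, with $0\le a\le1$ and $a=1$ for $|y|\le1/2$. Let
\[
P=e^{i\theta_1}+e^{i\theta_2},\qquad p_\alpha=\frac1{4\pi^2}\int_{\T^2}|P|^\alpha=\binom\alpha{\alpha/2}.
\]
Let $\mathcal P$ be the space of profiles that contain only modes with $n_1+n_2=1$. It is preserved by $F$ and by $\cH$. By symmetry in $\theta_1,\theta_2$,
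\begin{equation}\label{beta}
\Pi(|P|^{\alpha-2}P)=\frac{p_\alpha}2P,\qquad\Pi F(P)=\beta P,\qquad\beta=\frac{p_{\alpha+2}}2=\frac{2(\alpha+1)}{\alpha+2}p_\alpha.
\end{equation}
Set
\[
d_1=\frac{\alpha+2}2p_\alpha-\beta=\frac{\alpha^2p_\alpha}{2(\alpha+2)},\qquad d_2=\frac{\alpha p_\alpha}2,\qquad\lambda=\sqrt{d_2^2-d_1^2}>0,
\]
and
\[
\Gamma(s)=\int_{s_0}^s|G_0|,\qquad\Theta(s,y)=-\mu a(y)^\alpha\Gamma(s),\qquad V_*=ae^{-i\beta\Theta}P.
\]
Then $\Omega V_*=0$ and $i\partial_sV_*=G_0\Pi F(V_*)$. We first find the growth rate of
\[
\mathcal LW=iW_s-h^{-1}\Omega W-G_0F'(V_*)W.
\]

\begin{lem}\label{lem:lin}
Let $\mathcal LW=f$ and $W(s_0)=W_0=\cO(1)$.
\begin{itemize}
\item[(a)] If $f=\cO(e^{\lambda\Gamma})$, then $W=\cO(e^{\lambda\Gamma})$.
\item[(b)] If $f=\cO(1)$ and $W_0,f\in\mathcal P$, then $W=\cO(1)$ and $W\in\mathcal P$.
\item[(c)] If $f=0$ and $\Pi W_0=iY(y)(1+e^{i(\theta_1+\theta_2)})$ with $Y$ real, then
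\[
W=e^{-i\beta\Theta}w(s,y)\big(1+e^{i(\theta_1+\theta_2)}\big)+\cO(1)+\cO(he^{\lambda\Gamma}),\qquad\operatorname{Re}w=\frac{d_1-d_2}\lambda Y\sinh(\lambda\Theta).
\]
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1. Averaging.} Since $P^2=e^{i(\theta_1+\theta_2)}|P|^2$, we have $F'(P)-\beta=\mathsf B_1+\mathsf B_2$, where
\[
\mathsf B_1z=\Big(\frac{\alpha+2}2|P|^\alpha-\beta\Big)z,\qquad\mathsf B_2z=\frac\alpha2|P|^\alpha e^{i(\theta_1+\theta_2)}\bar z.
\]
Put $r=(s-s_0)/h$ and $W=e^{-i\beta\Theta}e^{-ir\Omega}z$. Then
\[
z_s=-i\Theta_s\mathsf B(r)z+f_1,\qquad\mathsf B(r)=e^{ir\Omega}(\mathsf B_1+\mathsf B_2)e^{-ir\Omega},
\]
where $f_1$ obeys the same bounds as $f$. The real-linear operators $\mathsf B(r)$ are $2\pi$-periodic in $r$ and uniformly bounded on each $H^j(\T^2)$. Let $\Pi_l$ be the eigenprojections of $\Omega$. Because $\mathsf B_2$ is antilinear and $\Omega\ge0$, the mean of $\mathsf B(r)$ is
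\[
\mathsf B_0=\sum_l\Pi_l\mathsf B_1\Pi_l+\Pi\mathsf B_2\Pi.
\]
The operators $\mathsf C(r)=-i\int_0^r(\mathsf B-\mathsf B_0)$ are therefore uniformly bounded. Since $\Theta_s,\Theta_{ss}=\cO(1)$, the substitution $z=(1+h\Theta_s\mathsf C(r))\tilde z$ gives
\begin{equation}\label{avg}
\tilde z_s=-i\Theta_s\mathsf B_0\tilde z+h\mathsf K\tilde z+f_2,\qquad\tilde z(s_0)=W_0.
\end{equation}
Here $f_2$ obeys the same bounds as $f$, and $\mathsf K$ acts in $\theta$ at fixed $(s,y)$ and does not increase $[\,\cdot\,]$. All these operators preserve $\mathcal P$.

\emph{Step 2. The averaged flow.} The group $e^{-i\Theta\mathsf B_0}$ leaves three complementary subspaces invariant.

On $\ker\Pi$, the operator $\mathsf B_0$ is self-adjoint and commutes with $\Omega$. So the group preserves the norms $\|(1+\Omega)^{j/2}\cdot\|_{L^2}$, which are equivalent to those of $H^j(\T^2)$.

Next consider the span of $e^{i\theta_1}$ and $e^{i\theta_2}$. There the components of $\Pi F(z_1e^{i\theta_1}+z_2e^{i\theta_2})$ are $z_1$ and $z_2$ multiplied by real polynomials in $|z_1|^2,|z_2|^2$. Hence the components of $\mathsf B_0z$ are real and depend only on $\operatorname{Re}z_1,\operatorname{Re}z_2$. It follows that $(-i\mathsf B_0)^2=0$, and the group has norm $O(1+|\Theta|)$.

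On the functions $w_0+w_1e^{i(\theta_1+\theta_2)}$, the flow is
\[
i\dot w_0=d_1w_0+d_2\bar w_1,\qquad i\dot w_1=d_1w_1+d_2\bar w_0.
\]
As a system for $(w_0,\bar w_1)$ it has eigenvalues $\pm\lambda$. If $w_0=w_1=iY$ at $\Theta=0$, then $w_0=w_1=w$ for all $\Theta$, with $\operatorname{Re}w$ as in (c).

\emph{Step 3. Conclusion.} For $s'\le s$ we have $|\Theta(s,y)-\Theta(s',y)|\le\Gamma(s)-\Gamma(s')\le\Lambda$. So the propagator $e^{-i(\Theta(s)-\Theta(s'))\mathsf B_0}$ and each of its derivatives are bounded by $e^{\lambda(\Gamma(s)-\Gamma(s'))}$ times a power of $\Lambda$. On $\mathcal P$ the exponential is absent. Duhamel's formula for \eqref{avg} is therefore a contraction, with constant $\cO(h)$, for the unknown $e^{-\lambda\Gamma}\tilde z$. On $\mathcal P$ it is a contraction for $\tilde z$ itself. This proves (a) and (b). If $f=0$, it gives $z=e^{-i\Theta\mathsf B_0}W_0+\cO(he^{\lambda\Gamma})$, and (c) follows from Step 2.
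\end{proof}

The perturbation that we shall feed into the $k$th amplifier has size $\varsigma_k$ and approximate shape $E_k^*$, where
\begin{equation}\label{seed}
\varsigma_k=h_ke^{-\lambda\Gamma(s_1)},\qquad E_k^*=ia^{\alpha-1}\Big(\int_\R a^2(y+\sigma e^{k+1})\,d\sigma\Big)|P|^{\alpha-2}P\cos(\theta\cdot e^k).
\end{equation}
Since $\Gamma(s_1)\ge2\Lambda/(N\alpha)$, we have
\begin{equation}\label{small}
\varsigma_k\le R_k^{-2\lambda K/(N\alpha)}.
\end{equation}
We take $K$ so large that $\varsigma_k\le h_k^2$.

\begin{lem}[Amplification]\label{lem:amp}
For every $E=E(y,\theta)=\cO(1)$, equation \eqref{prof} has a solution $V^E=V_*+\cO(h)$ on $[s_0,s_1]$ with $V^E(s_0)=aP+\varsigma E$. The function
\[
Q^E=h^{-1}\big(|V^E(s_1)|^\alpha-|V^0(s_1)|^\alpha\big)
\]
is $\cO(1)$, and for $\xi\in[0,1]$
\begin{equation}\label{Q}
Q^{\xi E^*}=\xi X(y)|P|^{\alpha-2}(\cos\theta_1+\cos\theta_2)+\cO(h).
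\end{equation}
Here $X=\cO(1)$ is real, does not change sign, and satisfies $|X|\gtrsim1$ on $|y|\le1/2$.
\end{lem}

\begin{proof}
Let $V_1=-hG_0\Omega^{-1}(1-\Pi)F(V_*)=\cO(h)$. By \eqref{G0}, the profile $V_*+V_1\in\mathcal P$ solves \eqref{prof} up to an error $\cO(h)$. We seek $V^0=V_*+V_1+W$ with $W\in\mathcal P$ and $W(s_0)=-V_1(s_0)$. Then $\mathcal LW$ must equal a given term $\cO(h)$, plus a function of $W$ whose Lipschitz constant on the ball $W=\cO(h)$ is $\cO(h)$. Lemma \ref{lem:lin}(b) and the contraction principle give $W=\cO(h)$.

Next we seek $V^E=V^0+W$, with $W(s_0)=\varsigma E$ and
\[
\mathcal LW=-\mathcal DW+G\big(F(V^0+W)-F(V^0)\big)-G_0F'(V_*)W.
\]
Since $\varsigma e^{\lambda\Gamma}\le h$, the right side has Lipschitz constant $\cO(h)$ on the ball $W=\cO(\varsigma e^{\lambda\Gamma})$. By Lemma \ref{lem:lin}(a) there is a solution in this ball. It differs by $\cO(h\varsigma e^{\lambda\Gamma})$ from the solution of $\mathcal LW=0$ with the same datum. In particular $Q^E=\cO(1)$.

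By \eqref{beta}, $\Pi E^*=iY(1+e^{i(\theta_1+\theta_2)})$ with $Y=\frac{p_\alpha}4a^{\alpha-1}\int a^2(y+\sigma e^{k+1})\,d\sigma\ge0$. Moreover,
\[
\bar P\big(1+e^{i(\theta_1+\theta_2)}\big)=2(\cos\theta_1+\cos\theta_2).
\]
Lemma \ref{lem:lin}(c) now gives \eqref{Q}, with
\[
X=2\alpha\frac{d_1-d_2}\lambda a^{\alpha-1}Ye^{-\lambda\Gamma(s_1)}\sinh\big(\lambda\Theta(s_1,y)\big).\qedhere
\]
\end{proof}

\subsection{Collisions}
Fix $k$, and write $h=h_k$, $h'=h_{k-1}$, $\delta=\delta_k$. Assume that $e^k=e_1$; otherwise exchange the indices $1$ and $2$. The $k$th probe has two collisions, at
\[
(t_*,x_*)=(t_k,x_k)\qquad\text{and}\qquad(t_*,x_*)=(2t_k,x_{k-1}).
\]
We describe each in the frame $(k-1,x_*)$. Let $s_*$ correspond to $t_*$, and put
\[
c=\frac{(t_*+\tau_{k-1})R_k}{t_k\ell_{k-1}}\sim\frac{h'^3R_k}{\ell_k},\qquad\sigma=c(s-s_*),\qquad L=2h^{-3}.
\]
Then $R_k\le c\le R_k^2$. We write $\omega$ for $c^{-1}h^{-C}$, where $C$ may change from line to line. The \emph{collision window} is the interval $|\sigma|\le L$. On it $t=t_*(1+O(\omega))$. For $|y|\le L+1$ we also have
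\[
G=G_*+\cO(\omega),\qquad\text{where }G_*=G(s_*,0)\text{ and }h^C\le|G_*|\le h^{-C}.
\]

Define
\[
T_\sigma f(y,\theta)=f(y-\sigma e_1,\theta-h'^{-2}\sigma e_1),\qquad\mathcal Jf=\int_\R T_\sigma f\,d\sigma.
\]
By \eqref{frame}, a probe with profile $\delta M$ in its own frame appears in the present frame as
\[
\delta e^{i\chi}T_\sigma M,\qquad\chi=\frac{cy_1}{2h'^3}-\frac{c^2s}{4h'^3}+\text{const}.
\]
An amplifier at $x_*$ that equals $\tilde v$ in its own frame appears as $e^{i\varphi}Z\tilde v(\kappa y)$. For the second collision, $\varphi=0$ and $Z=\kappa=1$. For the first,
\[
\varphi=\frac{|y|^2}{4h'^3\big(s+\frac{\tau_k}{\tau_{k-1}-\tau_k}\big)},\qquad\kappa=\frac{\ell_{k-1}(1+t/\tau_{k-1})}{\ell_k(1+t/\tau_k)},\qquad Z=\frac{\mathcal A_k}{\mathcal A_{k-1}}\Big(\frac{1+t/\tau_{k-1}}{1+t/\tau_k}\Big)^{N/2}.
\]
By \eqref{ratios}, on the window we have $\kappa=h^3(1+O(h))$ and $h^C\le Z\le h^{-C}$, and $Z$ varies by a factor $1+O(h)$. For $|y|\le L+1$ we have $\varphi=\cO(h^{-C})$.

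The radius $1/\kappa$ of the amplifier is an affine, nondecreasing function of $\sigma$ with slope $O(\omega)$. So the probe and the amplifier are disjoint when $|\sigma|\ge L$. From now on, $Z$ and $\kappa$ denote the values at $\sigma=-L$.

\begin{lem}[Collision]\label{lem:col}
Let $A/Z$ and $M$ be functions of $(y,\theta)$ of size $\cO(1)$, supported in $|y|\le1/\kappa$ and $|y|\le1$ respectively. On the window, \eqref{lens} has a solution
\[
v=e^{i\varphi}U\big(\sigma,y,\theta(s,y),\chi-\varphi\big),\qquad U(\sigma,y,\theta,\zeta)=\sum_{n\in\mathbb Z}U_ne^{in\zeta},
\]
with the following properties. The fields are $h^2\partial_\sigma,\partial_y,\partial_\theta,\partial_\zeta$, and the parameter in \eqref{lip} is $(A/Z,M)$.
\begin{itemize}
\item[(a)] $U_n$ is supported in $|y|\le1/\kappa$ if $n\ne1$, and in $|y-\sigma e_1|\le1$ if $n\ne0$. In particular, only $U_0$ and $U_1$ are present at $\sigma=\pm L$.
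\item[(b)] $U_0=A+\cO(\omega)$ and $U-U_0=\cO(\delta)$.
\item[(c)] $(U_0,U_1)$ equals $(A,\delta T_{-L}M)$ at $\sigma=-L$ and $(A^+,\delta T_LM^+)$ at $\sigma=L$, where
\begin{align}
M^+&=M+\frac{2iL}c\cH M-i\frac{\alpha+2}{2c}G_*M\mathcal J(|A|^\alpha)+\cO(\omega^2),\label{Mplus}\\
A^+&=\mathcal S(A)-i\frac{\alpha(\alpha+2)}{4c}G_*\delta^2|A|^{\alpha-2}A\,\mathcal J(|M|^2)+\cO(\omega^2\delta^2),\label{Aplus}
\end{align}
and $\mathcal S(A)$ does not depend on $M$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1. Construction.} Both $\chi$ and $\varphi$ solve $\psi_s+h'^3|\nabla\psi|^2=0$. For $\psi=n\chi+(1-n)\varphi$, the left side therefore equals $n(n-1)h'^3|\nabla(\chi-\varphi)|^2$. Write $\tilde\nabla=\nabla_y+h'^{-2}\nabla_\theta$. After division by $c$, equation \eqref{lens} follows from the system
\[
i(\partial_\sigma+n\tilde\partial_1)U_n-n(n-1)\mathfrak mU_n=c^{-1}\mathcal N(U)_n,
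\]
where
\begin{gather*}
\mathfrak m=c^{-1}h'^3|\nabla(\chi-\varphi)|^2=\frac c{4h'^3}\big(1+\cO(\omega)\big),\\
\mathcal N(U)_n=GF(U)_n-\cH U_n-i(1-n)h'^3\big(2\nabla\varphi\cdot\tilde\nabla+\Delta\varphi\big)U_n.
\end{gather*}
We rewrite the system, with its data, as $U=A+\delta e^{i\zeta}T_\sigma M+\mathcal T(U)$, where
\begin{align*}
\mathcal T(U)_n&=-\frac ic\int_{-L}^\sigma T_{n(\sigma-\sigma')}\mathcal N(U)_n(\sigma')\,d\sigma',&&n=0,1,\\
\mathcal T(U)_n&=\frac{i(\partial_\sigma+n\tilde\partial_1)U_n-c^{-1}\mathcal N(U)_n}{n(n-1)\mathfrak m},&&n\ne0,1.
\end{align*}
Wherever $U$ consists of a single mode in $\zeta$, $F(U)$ consists of the same mode. Hence $\mathcal T$ preserves the support conditions in (a). It is a polynomial map with $\mathcal T(0)=0$, and its Lipschitz constant on a ball $U=\cO(h^{-C})$ is $\cO(\omega)$. The contraction principle gives $U$.

\emph{Step 2. Expansion.} The solution $U^A$ corresponding to $M=0$ has only the mode $n=0$, and $U^A=A+\cO(\omega)$. Let $\mathcal S(A)=U^A(L)$, and write
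\[
U=U^A+\delta e^{i\zeta}T_\sigma M+Y.
\]
Then $Y=\mathcal T(U)-\mathcal T(U^A)$, and every term on the right contains a factor $\delta M$ or $Y$. So $Y=\cO(\omega\delta)$, which proves (b).

We now expand $F$ at $U^A$ and use $\delta\le c^{-1}$. For the mode $n=1$ we obtain
\[
\mathcal N(U)_1=\delta\Big(\frac{\alpha+2}2G_*|A|^\alpha-\cH\Big)T_\sigma M+\cO(\omega\delta).
\]
Since $\cH$ commutes with $T_\sigma$, integration gives \eqref{Mplus}. In $\mathcal N(U)_0-\mathcal N(U^A)$, the linear terms involve only $Y_0$. The remaining terms add up to
\[
G_*\delta^2F_{z\bar z}(A)|T_\sigma M|^2+\cO(\omega\delta^2),\qquad F_{z\bar z}(z)=\frac{\alpha(\alpha+2)}4|z|^{\alpha-2}z.
\]
This gives first $Y_0=\cO(\omega\delta^2)$, and then \eqref{Aplus}. In both formulas, the supports allow us to replace the integral over $[-L,L]$ by the integral over $\R$.
\end{proof}

\subsection{Transmission}
For the $k$th amplifier, let $s_0$ be the end of the window around $2t_{k+1}$, and let $s_1$ be the beginning of the window around $t_k$. By \eqref{ratios}, $s_0\le h_k^{90}$ and $1-s_1\le h_k^{90}$.

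We link consecutive amplifiers as follows. Given $E=\cO(1)$, the $k$th amplifier evolves on $[s_0,s_1]$ as $V^E$. The $k$th probe enters its first collision with
\[
M_*=a(y)\big(1\mp ie^{i\theta_2}\big),\qquad|M_*|^2=2a^2(1\pm\sin\theta_2),
\]
where the sign is still to be chosen. It leaves according to Lemma \ref{lem:col} and evolves by Lemma \ref{lem:free}(a). It then collides with the $(k-1)$th amplifier, which enters the window with a profile $A_*$. We write the outgoing profile of that amplifier as
\[
A^+=aP+\varsigma_{k-1}\mathcal F_k(E).
\]

\begin{lem}[Transmission]\label{lem:trans}
Let $K$ be large. The sign in $M_*$, the number $\delta_k$ and the profile $A_*=aP+\cO(\omega)$ can be chosen, independently of $E$, so that
\begin{equation}\label{deltaK}
\delta_k^2\le R_k^{5-\lambda K/(N\alpha)}
\end{equation}
and
\[
\mathcal F_k(E)=\cO(1),\qquad\mathcal F_k(\xi E_k^*)=\xi E_{k-1}^*+\cO(h_{k-1})\quad\text{for }\xi\in[0,1].
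\]
The first of these estimates includes the Lipschitz bound \eqref{lip}.
\end{lem}

\begin{proof}
We assume \eqref{delta} and verify it at the end. We shall twice use the following fact. If $f(y,\theta)=\cO(1)$ is supported in $|y|\le1$ and $j\in\{k-1,k\}$, then
\begin{equation}\label{xray}
\int_\R f(y-\sigma e_1,\theta-h_j^{-2}\sigma e_1)\,d\sigma=\mathcal If:=\frac1{2\pi}\int_\T\int_\R f\,dy_1\,d\theta_1.
\end{equation}
Indeed, repeated integration by parts in $\sigma$ shows that the modes with $n_1\ne0$ contribute a negligible amount.

\emph{Step 1. The first collision changes the phase of the probe.} The amplifier enters with
\[
A^E(y)=ZV^E\big(s_1,\kappa y,\theta(s_1,\kappa y)\big),
\]
where $\theta(\cdot,\cdot)$ is given by \eqref{theta} with $j=k$. Since $h^{-2}\kappa\sim h$, we have $A^E/Z=\cO(1)$ as a function of $y$ alone. Denote the outgoing probe, and its later evolution, by $M^E$. By \eqref{Mplus}, at the end of the window
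\begin{equation}\label{kick}
M^E=M_*+\cO(\omega),\qquad M^E-M^0=-i\Psi M_*+\cO(\omega^2).
\end{equation}
Here $\Psi=\Psi(y)$ is real. By \eqref{xray},
\[
\Psi(y)=\varpi\,(\mathcal IQ^E)\big(\kappa y,\theta(s_1,\kappa y)\big),\qquad\varpi=\frac{\alpha+2}{2c}G_*Z^\alpha\kappa^{-1}h,
\]
and $h^C\le c|\varpi|\le h^{-C}$. On $|y|\le1$ we have $\theta_2(s_1,\kappa y)=hy_2-\frac\pi2+\cO(h^2)$. Thus
\begin{equation}\label{Psi}
\Psi=\cO(\varpi),\qquad\nabla\Psi=\cO(\varpi h).
\end{equation}
The mean of $|P|^{\alpha-2}(\cos\theta_1+\cos\theta_2)$ over $\theta_1$ is $\frac{p_\alpha}2\cos\theta_2$. For $E=\xi E_k^*$, formula \eqref{Q} therefore gives
\begin{equation}\label{gradPsi}
\nabla\Psi=\varpi hX_0\big(\xi e_2+\cO(h)\big),\qquad X_0=\frac{p_\alpha}2\int_\R X(\sigma e_1)\,d\sigma,\qquad|X_0|\sim1.
\end{equation}

\emph{Step 2. During the flight, the change of phase becomes a change of intensity.} In the frame of the probe, the time between the two windows is $S\sim h^{100}h'^{-3}$. Since $G$ is real,
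\[
\partial_s|M|^2=-2\operatorname{Im}(\bar M\cH M).
\]
Let $D=|M^E|^2-|M^0|^2$. At the start of the flight, \eqref{kick} gives $D=\cO(\omega^2)$ and
\begin{align*}
D_s&=2\operatorname{Re}\big(\bar M_*[\cH,\Psi]M_*\big)+\cO(\omega^2)\\
&=2h'\nabla\Psi\cdot\nabla_\theta|M_*|^2+2h'^3\nabla_y\cdot\big(|M_*|^2\nabla\Psi\big)+\cO(\omega^2).
\end{align*}
Throughout the flight, $M^E-M^0=\cO(\varpi)$ by the Lipschitz bound in Lemma \ref{lem:free}(a). The equation then gives $D_{ss}=\cO(h^{-2}\varpi)$. We apply Taylor's formula, using \eqref{Psi}, the bound $Sh^{-2}\lesssim h^{95}$ and the last condition in \eqref{eta}. At the end of the flight this gives
\[
D=2Sh'\big(\nabla\Psi\cdot\nabla_\theta|M_*|^2+\cO(\varpi hh')\big).
\]
In view of \eqref{Psi} and \eqref{gradPsi}, we can write this as
\begin{equation}\label{D}
D=\pm4Shh'\varpi X_0\,\tilde D(E),\qquad\tilde D(E)=\cO(1),\qquad\tilde D(\xi E_k^*)=\xi a^2\cos\theta_2+\cO(h').
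\end{equation}

\emph{Step 3. The second collision passes the perturbation on.} Now $c$ and $G_*$ refer to the second collision, and $M^E$ to its beginning. By Lemma \ref{lem:col}(b), $A^+=A+\cO(\omega)$. The contraction principle gives $A_*=aP+\cO(\omega)$ such that the pair $(A_*,M^0)$ produces $A^+=aP$.

Subtract \eqref{Aplus} for $(A_*,M^0)$ from \eqref{Aplus} for $(A_*,M^E)$. The remainder is Lipschitz in $M$, and $M^E-M^0=\cO(\omega)$. With \eqref{xray} we get
\begin{align*}
A^+-aP&=-i\frac{\alpha(\alpha+2)}{4c}G_*\delta^2a^{\alpha-1}|P|^{\alpha-2}P\,\mathcal ID+\cO(\omega^3\delta^2)\\
&=\delta^2\Upsilon\big(ia^{\alpha-1}|P|^{\alpha-2}P\,\mathcal I\tilde D(E)+\cO(h')\big),
\end{align*}
where
\[
\Upsilon=\mp\alpha(\alpha+2)c^{-1}G_*Shh'\varpi X_0.
\]
This number does not depend on $\delta$ or $E$, and $|\Upsilon|\ge R_k^{-4}h^C\ge R_k^{-5}$. Choose the sign so that $\Upsilon>0$, and set $\delta^2=\varsigma_{k-1}/\Upsilon$. Then \eqref{small} gives \eqref{deltaK}, which implies \eqref{delta} for large $K$. The claims on $\mathcal F_k$ follow from \eqref{D} and \eqref{seed}.
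\end{proof}

The lacunarity of $R_k$ now allows us to solve the whole chain at once.

\begin{cor}\label{cor:chain}
For every $\xi\in[0,1]$ there is a sequence $E_k^\xi=\xi E_k^*+\cO(h_k)$ such that $\mathcal F_k(E_k^\xi)-E_{k-1}^\xi$ is negligible.
\end{cor}

\begin{proof}
Let $\mathcal F(E)$ be the sequence whose $(k-1)$th term is $\mathcal F_k(E_k)$. Since $R_k=R_{k-1}^{1+\eta}$, the shift of the index raises $[\,\cdot\,]$ to the power $1+\eta$. By Lemma \ref{lem:trans},
\[
[\mathcal F(E)-\mathcal F(E')]\le[E-E']^{1+\eta},\qquad[\mathcal F(\xi E^*)-\xi E^*]\le e^{-\eps}.
\]
So $\mathcal F$ maps the ball $[E-\xi E^*]\le e^{-\eps}$ into itself, and it is a contraction there with constant $e^{-\eps\eta}$.
\end{proof}

\subsection{Construction of the solutions}\label{sec:glue}
Fix $\xi\in[0,1]$. Each packet passes through five stages. For the $k$th amplifier they are:
\begin{enumerate}
\item the solution of Lemma \ref{lem:free}(b) that ends with the profile $A_*$ chosen for the $(k+1)$th probe;
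\item the collision with the $(k+1)$th probe;
\item the solution $V^E$, with $E=E_k^\xi$;
\item the collision with the $k$th probe;
\item the solution of Lemma \ref{lem:free}(c) that starts from the outgoing state.
\end{enumerate}
Lemma \ref{lem:free}(c) applies because, in the frame $(k,x_k)$, each derivative of the outgoing state costs a factor $\kappa^{-1}h_{k-1}^{-2}\lesssim h_k^{-5}$. The stages of the $k$th probe are its two collisions and three solutions from Lemma \ref{lem:free}(a), the first of which ends with $M_*$. \emph{The first stage of every packet does not depend on $\xi$.}

By construction and Corollary \ref{cor:chain}, consecutive stages match up to negligible terms. Given an integer $n'$, we make two negligible modifications. Neither changes the values at $t=0$ or the support conditions.

First, suppose that the error in \eqref{prof} on a first stage is $s^{j-1}f(y,\theta)+O(s^j)$. Then $f$ is negligible, and adding $is^jf/j$ to the profile makes the error $O(s^j)$. We do this for $j=1,\dots,n'$. By Taylor's formula, the error becomes $s^{n'}$ times a negligible term.

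Second, we go through the later stages of each packet in chronological order. To the unknown of each stage ($V$, $v$, $M$, $U_0$ or $T_{-\sigma}U_1$) we add the time-independent function that removes the jump at its beginning.

Let $u_k$ and $u_k'$ be the resulting amplifier and probe in the variables $(t,x)$. During a collision we assign $U_0$ to the amplifier and $U-U_0$ to the probe. These functions are continuous, smooth on each stage, and supported in $B_k(t)$ and $B_k'(t)$.

\begin{lem}\label{lem:bounds}
Let $K$ be large. For large $k$, for $0\le t\le1$ and for $0\le j\le\lceil\rho\rceil$,
\begin{equation}\label{pt}
|\nabla^ju_k|\lesssim\mathcal A_k(1+t/\tau_k)^{-N/2}\big(h_k^{-6}\ell_k^{-1}\big)^j,\qquad|\nabla^ju_k'|\le R_k^{-1}\jx^{-N-b-2},
\end{equation}
with an implicit constant independent of $\xi$ and $n'$. Moreover,
\[
\sum_k\sup_{0\le t\le1}\big(\|u_k(t)\|_{X^m}+\|u_k'(t)\|_{X^m}\big)<\infty.
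\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:free}, \ref{lem:amp} and \ref{lem:col}(b), in its own frame the amplifier satisfies $|v|\le3$ and $|\nabla^jv|\le h_k^{-5j}R_k^{o(1)}$ on all five stages. On $B_k(t)$, each derivative of the exponential in \eqref{frame} costs a factor $O(h_k^{-3}\ell_k^{-1})$. This gives the first bound.

Similarly $|\nabla^ju_k'|\le\delta_kR_k^{C+5j}$, and $|x|\le R_k^4$ on $B_k'(t)$. The second bound follows from \eqref{deltaK} when $K$ is large. This fixes $K$.

We have $\mathcal A_k\ell_k^{N/2}=R_k^{-b/\alpha-\gamma s_c+3\eps/\alpha+o(1)}$, and therefore
\[
\|u_k\|_{H^1}+\||x|^mu_k\|_{L^2}+\Big(\int|x|^b|u_k|^{\alpha+2}\Big)^{1/2}\lesssim R_k^{\max\{\gamma,m\}-\gamma s_c-b/\alpha+8\eps}.
\]
For the last term we used $|x|^b|u_k|^\alpha\lesssim\Lambda_k/\tau_k$. The exponent is negative by \eqref{eta}. Finally, $\|u_k'\|_{X^m}\lesssim R_k^{-1}$.
\end{proof}

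\begin{proof}[Proof of Theorem \ref{thm:ill}]
\emph{Step 1. The data.} Since $N\ge2$, the space $C_c^\infty(\R^N\setminus\{0\})$ is dense in $X^m$. Let $\phi$ belong to it. Choosing the coefficients recursively as above, we find $\tilde\phi=\phi+\sum_{j=1}^{n'}t^j\phi_j$, supported in $\operatorname{supp}\phi$, such that $\|\mathcal R(\tilde\phi)\|_{\Sigma^\rho}\lesssim t^{n'}$.

Take $k_0$ large, so that in particular $\operatorname{supp}\phi\subset\{|x|<R_{k_0-1}/2\}$. On $[0,T_0]$, with $T_0=t_{k_0}/2$, define
\[
\tilde u^\xi=\tilde\phi+\sum_{k\ge k_0}u_k+\sum_{k>k_0}u_k'.
\]
The sum is locally finite by Lemma \ref{lem:geo}, and it converges in $C([0,T_0];X^m)$ by Lemma \ref{lem:bounds}. The function $u_0=\tilde u^\xi(0)$ is smooth and does not depend on $\xi$ or $n'$. It tends to $\phi$ in $X^m$ as $k_0\to\infty$, so these data are dense.

\emph{Step 2. Exact solutions.} Recall that $N\alpha/2\ge2$, and that $h_k^{-6}\ell_k^{-1}\le R_k\sim|x|$ on $B_k(t)$. By \eqref{pt}, $\tilde u^\xi$ satisfies \eqref{symb} with
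\[
\nu(t)=C_2+C_3\sum_k\frac{\Lambda_k\tau_k}{(t+\tau_k)^2}.
\]
The constant $C_2$ accounts for $\tilde\phi$, the probes and finitely many amplifiers. The constant $C_3$ does not depend on $\xi$ or $n'$.

Both $\Lambda_k$ and $\log(1/\tau_k)$ are constant multiples of $(1+\eta)^k$. If $k(t)$ is the first index with $\tau_k<t$, then
\[
\sum_k\frac{\Lambda_k\tau_k}{t+\tau_k}\le\sum_{k\le k(t)}\Lambda_k+\sum_{k>k(t)}\Lambda_k\frac{\tau_k}{\tau_{k-1}}\lesssim\log\frac2t.
\]
It follows that
\begin{equation}\label{nu}
\int_t^{T_0}\nu\le C_0\log\frac1t+O(1),\qquad\nu(t)\lesssim\frac1t\log\frac2t,
\end{equation}
with $C_0$ independent of $\xi$ and $n'$. We now fix $n=(b+2)/\gamma$ and take the integer $n'$ as in Lemma \ref{lem:stab}.

By Lemma \ref{lem:geo}, different packets overlap only in the collision windows. So $\mathcal R(\tilde u^\xi)$ is the sum of $\mathcal R(\tilde\phi)$ and of the errors of the individual stages. These errors are negligible in their frames, and the passage to the variables $(t,x)$ costs only powers of $R_k$. On a first stage the error carries a factor $s^{n'}$, and on the other stages of the $k$th packets we have $t\ge t_{k+1}$. In both cases its norm in $\Sigma^\rho$ is $O(t^{n'}R_k^{-1})$.

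Thus $\|\mathcal R(\tilde u^\xi)(t)\|_{\Sigma^\rho}\lesssim t^{n'}$. Lemma \ref{lem:stab} gives $T_\xi>0$ and a solution
\[
u^\xi=\tilde u^\xi+w^\xi\in C([0,T_\xi];X^m),\qquad u^\xi(0)=u_0,\qquad\|w^\xi(t)\|_{\Sigma^\rho}\le t^n.
\]
There is $T>0$ such that $T_\xi\ge T$ for uncountably many $\xi$. Property (c) follows from \eqref{nu} and Lemma \ref{lem:prod}.

\emph{Step 3. The solutions are distinct.} Let $\xi\ne\xi'$, and let $\bar t_k<t_k$ be the end of the third stage of the $k$th amplifier. Choose $y$ with $|y|\le1/2$ and $\theta(s_1,y)=0$ in $\T^2$. We use \eqref{Q}, Corollary \ref{cor:chain} and the Lipschitz bound for $Q^E$. They show that, for large $k$, the two values of $|V|^\alpha$ at this point differ by at least a constant times $|\xi-\xi'|h_k$. Hence
\[
\|\tilde u^\xi(\bar t_k)-\tilde u^{\xi'}(\bar t_k)\|_{L^\infty}\gtrsim|\xi-\xi'|\mathcal A_kh_k^C\ge|\xi-\xi'|R_k^{-b-1}.
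\]
On the other hand, $w^\xi(\bar t_k)$ and $w^{\xi'}(\bar t_k)$ are $O(t_k^n)=O(R_k^{-b-2})$ in $L^\infty$. So $u^\xi(\bar t_k)\ne u^{\xi'}(\bar t_k)$ for all large $k$, which proves (a).

\emph{Step 4. Conservation laws.} Let $u=u^\xi$, $f=gF(u)$ and $0<t_0<T$. On $[t_0,T]$ the function $\jx^b|u|^\alpha$ is bounded. Since also $|x|^{b-1}\in L^2_{\rm loc}$, we have $f\in L^\infty_tH^1_x$ and $u_t\in L^\infty_tH^{-1}_x$ there. Mass is conserved because $f\bar u$ is real. From Duhamel's formula in $H^1$,
\[
\frac d{dt}\frac12\|\nabla u\|_{L^2}^2=\operatorname{Re}\langle i\nabla u,\nabla f\rangle.
\]
By mollification in time, which preserves the weighted bound on $u$,
\[
\frac d{dt}\frac1{\alpha+2}\int g|u|^{\alpha+2}=\operatorname{Re}\langle u_t,f\rangle=-\operatorname{Re}\langle i\nabla u,\nabla f\rangle.
\]
So mass and energy are constant on $(0,T]$. By continuity in $X^m$ they are constant on $[0,T]$, which proves (b).
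\end{proof}

\end{document}
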